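\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}

\title[The Serre closure of Banach spaces, by dilations]{The Serre closure of Banach spaces:\\ a short proof by dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of a theorem of Cabello S\'anchez, Castillo, Mart\'inez-Boh\'orquez and Navarro Garmendia: a quasi-Banach space can be obtained from Banach spaces by taking subspaces, quotients and extensions if and only if it satisfies the triangle inequality for $n$ terms up to a power of $\log n$, and if and only if it is a quotient of an Orlicz sequence space whose function behaves like $t\log^l(1/t)$ at zero.

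Neither quasilinear maps nor interpolation are used. The iterated extensions that the proof needs are closed subspaces of a single Orlicz function space, built from the functions $t^{-1}\log^k t$, and their properties follow from a linear change of variable.
\end{abstract}

\maketitle

\section{Introduction}

A class of quasi-Banach spaces, stable under isomorphisms, is a \emph{Serre class} if, for every quasi-Banach space $Z$ and every closed subspace $Y$, it contains $Z$ exactly when it contains both $Y$ and $Z/Y$. The class $\mathbf B$ of (spaces isomorphic to) Banach spaces is not one, since local convexity can be lost in an extension. Its \emph{Serre closure} $\langle\mathbf B\rangle$ is the smallest Serre class containing it.

For a quasi-Banach space $X$ and $n\geq2$, let $c(n;X)$ be the least $c\geq1$ such that
$$
\|x_1+\dots+x_n\|\leq c\,\big(\|x_1\|+\dots+\|x_n\|\big)\qquad(x_1,\dots,x_n\in X).
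$$
For an integer $l\geq 0$ and a set $I$, let $\ell(I,f_l)$ be the Orlicz space of scalar families $(a_i)_{i\in I}$ with $\sum_i f_l(|a_i|)<\infty$, where
$$
f_l(t)=t\log^l\Big(e^l+\frac1t\Big),\qquad f_l(0)=0.
$$
Our purpose is to give a simpler proof of the main result of Cabello S\'anchez, Castillo, Mart\'inez-Boh\'orquez and Navarro Garmendia \cite{ccmn}:

\begin{theorem*}
Let $X$ be a real or complex quasi-Banach space. These conditions are equivalent:
\begin{enumerate}
\item $X\in\langle\mathbf B\rangle$.
\item For some $k\geq0$ and $M>0$, one has $c(n;X)\leq M\log^k n$ for all $n\geq2$.
\item $X$ is isomorphic to a quotient of $\ell(I,f_l)$ for some set $I$ and some integer $l\geq0$.
\end{enumerate}
\end{theorem*}

The substantial implication is $(3)\Longrightarrow(1)$. In \cite{ccmn} it is approached through complex interpolation of quasi-Banach spaces, the exact sequences linking Rochberg's derived spaces \cite{rochberg,cck}, and a nested induction that locates $\ell(I,f_l)$ in one of those spaces. We replace all of this by the following observation. The dilation $t\mapsto t/s$ multiplies integrals over $(0,\infty)$ by $s$, and it turns
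$$
\frac{P(\log t)}{t}\qquad\text{into}\qquad s\,\frac{P(\log t-\log s)}{t}.
$$
If $P$ is a polynomial, its leading coefficient is therefore multiplied by $s$ as well. As a result, in a suitable Orlicz space the families of such functions are filtered by the degree, and every successive quotient is $\ell_1(I)$. The monomials of degree $l$ span $\ell(I,f_l)$. Section~\ref{sec:31} has the details.

The other two implications also become shorter. For $(1)\Longrightarrow(2)$ we keep the dyadic splitting of \cite[Lemma~3.3]{ccmn}, but apply it directly in the extension, where it is one telescoping sum (Section~\ref{sec:12}). For $(2)\Longrightarrow(3)$ we sum by blocks, as in \cite[Lemma~4.5]{ccmn}. Our blocks are doubly exponential level sets of the coefficients, which leads to a geometric series and makes it unnecessary to identify $\ell(I,f_l)$ with a Lorentz space or to prove first that $X$ is $p$-convex for all $p<1$ (Section~\ref{sec:23}). Only the textbook facts of Section~\ref{sec:prelim} are taken for granted.

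\medskip

The subject begins with Kalton \cite{kalton81}, who showed that the case $l=1$ of (3) describes the quotients of subspaces of extensions of two Banach spaces; see also Kalton and Peck \cite{kp}. Our construction has its own precedents. That copies of one function span an Orlicz sequence space is a classical device, going back to Bretagnolle and Dacunha-Castelle \cite{bdc} for independent copies; disjoint copies in $L_p+L_2$, which is our setting, are used for instance in \cite{asz}. Kalton realized nontrivial twisted sums as spaces of random variables \cite{kalton-rv,kalton-L0}. Androulakis, Cazacu and Kalton \cite{ack} described twisted sums by means of an Orlicz function of two variables, and Corr\^ea \cite{correa} extended this, by interpolation, to the higher derived spaces of locally convex Orlicz sequence spaces. The spaces $E_k$ below are non-locally convex relatives of theirs. The contribution here is to obtain the whole chain of extensions, and the Orlicz subspaces, from dilations.

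\section{Quasi-Banach spaces and Orlicz spaces}\label{sec:prelim}

The scalars are real or complex throughout. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the running variable, and $A\sim B$ if also $B\lesssim A$. Quotients carry the quasinorm $\|z+Y\|=\inf_{y\in Y}\|z+y\|$.

\subsection{Quasi-Banach spaces}
We use three standard facts; see \cite{kpr,rolewicz}.
\begin{itemize}
\item Finite-dimensional subspaces are closed.
\item A bounded linear surjection $T:Z\to X$ between quasi-Banach spaces induces an isomorphism of $Z/\ker T$ onto $X$ (open mapping theorem).
\item Every quasinorm is equivalent, for some $0<q\leq 1$, to a $q$-norm, that is, to one with $\|x+y\|^q\leq\|x\|^q+\|y\|^q$ (Aoki--Rolewicz theorem).
\end{itemize}

\subsection{Orlicz spaces}
Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and vanish only at $0$, and suppose that for some $0<\alpha\leq\beta$
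\begin{equation}\label{eq:indices}
\lambda^\beta\phi(u)\leq\phi(\lambda u)\leq\lambda^\alpha\phi(u)\qquad(u\geq0,\ 0<\lambda\leq1).
\end{equation}
In particular $\phi$ is strictly increasing. Given a measure $\mu$, the Orlicz space $L_\phi(\mu)$ consists of the measurable functions $g$ whose \emph{modular} $\int\phi(|g|)\,d\mu$ is finite. It is a quasi-Banach space (see \cite{musielak,rolewicz}) under the Luxemburg quasinorm
$$
\|g\|=\inf\Big\{\lambda>0:\int\phi(|g|/\lambda)\,d\mu\leq1\Big\}.
$$
By \eqref{eq:indices}, the modular of $g$ lies between $\|g\|^\alpha$ and $\|g\|^\beta$. Thus \emph{boundedness and convergence to zero can be tested with the modular}, and we shall always do so.

The space $\ell(I,f_l)$ corresponds to $\phi=f_l$ and the counting measure on $I$.\footnote{In \cite{ccmn} this space is also given the quasinorm $N(a)=\sum_i|a_i|\big(1+\log^l(\|a\|_1/|a_i|)\big)$. The two are equivalent: both unit balls lie in that of $\ell_1(I)$, and there one has $\sum_if_l(|a_i|)\sim N(a)+\|a\|_1\log^l(1/\|a\|_1)$, where the last term is bounded.} Condition \eqref{eq:indices} holds because
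$$
\frac{tf_l'(t)}{f_l(t)}=1-\frac{l}{(1+e^lt)\log(e^l+1/t)}
$$
is continuous on $(0,\infty)$, takes values in $(0,1]$ and tends to $1$ at both ends. Note that $f_l(t)\geq t$, and that the finitely supported families are dense in $\ell(I,f_l)$.

\section{A telescoping sum --- Proof of $(1)\Longrightarrow(2)$}\label{sec:12}

Condition (2) is invariant under isomorphisms and holds in Banach spaces. It passes to subspaces and quotients, since $c(n;Y)$ and $c(n;Z/Y)$ are at most $c(n;Z)$. So it only remains to deal with extensions.

\begin{proposition}\label{prop:12}
Let $Y$ be a closed subspace of a quasi-Banach space $Z$, and let $a,b\geq0$. If $c(n;Y)\lesssim\log^an$ and $c(n;Z/Y)\lesssim\log^bn$, then $c(n;Z)\lesssim\log^{a+b+1}n$.
\end{proposition}

\begin{proof}
As $c(n;Z)$ is nondecreasing in $n$, we may assume $n=2^j$ with $j\geq1$. Put $c=c(n;Z/Y)$ and $\kappa=c(3;Z)$, and take $z_1,\dots,z_n\in Z$ with $\sum_i\|z_i\|=1$.

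Consider the dyadic intervals $A$ obtained from $R=\{1,\dots,n\}$ by repeated halving, $R$ included, and write $\sigma_A=\sum_{i\in A}\|z_i\|$. The class of $\sum_{i\in A}z_i$ in $Z/Y$ has quasinorm at most $c\,\sigma_A$, so it has a representative $w_A$ with $\|w_A\|\leq2c\,\sigma_A$. For singletons we choose $w_{\{i\}}=z_i$. If $|A|>1$ and $A',A''$ are the halves of $A$, then
$$
y_A=w_{A'}+w_{A''}-w_A\in Y\qquad\text{and}\qquad\|y_A\|\leq4\kappa c\,\sigma_A.
$$
There are $n-1$ such intervals and each index lies in $j$ of them, so $\sum_{|A|>1}\sigma_A=j$. The sum of the $y_A$ telescopes to $\sum_iz_i-w_R$. Hence
$$
\Big\|\sum_{i}z_i\Big\|=\Big\|w_R+\sum_{|A|>1}y_A\Big\|
\leq\kappa\big(2c+4\kappa c\,j\,c(n;Y)\big)\lesssim j^{a+b+1}.\qedhere
$$
\end{proof}

The spaces satisfying (2) thus form a Serre class containing $\mathbf B$, and so containing $\langle\mathbf B\rangle$.

\section{A geometric series --- Proof of $(2)\Longrightarrow(3)$}\label{sec:23}

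\begin{proposition}\label{prop:23}
Let $X$ be a quasi-Banach space with $c(n;X)\lesssim\log^kn$, where $k\geq 0$, and let $l>k$ be an integer. Then $X$ is isomorphic to a quotient of $\ell(I,f_l)$ for some set $I$.
\end{proposition}

\begin{proof}
We may assume that $X$ carries a $q$-norm, for which $c(n;X)\leq M\log^kn$. Index the unit ball of $X$ as $(x_i)_{i\in I}$ and put $Ta=\sum_ia_ix_i$ for finitely supported $a$. Suppose that $\sum_if_l(|a_i|)\leq1$. Since $l\geq1$, the support of $a$ is the disjoint union of the sets
$$
A_m=\big\{i: a_i\neq0,\ \ 2^m\leq\log(e^l+1/|a_i|)<2^{m+1}\big\},\qquad m\geq0.
$$
The lower bound in this definition gives $\sum_{i\in A_m}|a_i|\leq2^{-ml}\leq 1$. The upper bound gives $|a_i|>\exp(-2^{m+1})$ on $A_m$, so $A_m$ has at most $\exp(2^{m+1})$ elements. Therefore
$$
\Big\|\sum_{i\in A_m}a_ix_i\Big\|\leq M\,2^{(m+1)k}\,2^{-ml},
\qquad\text{whence}\qquad
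\|Ta\|^q\leq(2^kM)^q\sum_{m\geq0}2^{-m(l-k)q}.
$$
The series converges, so $T$ extends to a bounded operator $\ell(I,f_l)\to X$. This operator is onto, as its range contains every $x_i$.
\end{proof}

\section{Dilations of the half-line --- Proof of $(3)\Longrightarrow(1)$}\label{sec:31}

The function $\Phi(u)=\min\{u^{1/2},u^2\}$ satisfies \eqref{eq:indices} with $\alpha=1/2$ and $\beta=2$. We work in $L_\Phi(0,\infty)$, whose modular we denote by
$$
\rho(g)=\int_0^\infty\Phi(|g(t)|)\,dt.
$$
Using $\Phi(u)\leq u^{1/2}$ for $t<1$ and $\Phi(u)\leq u^2$ for $t>1$, one sees that
\begin{equation}\label{eq:majorant}
\int_0^\infty\Phi\bigg(\frac{(1+|\log t|)^k}{t}\bigg)\,dt<\infty\qquad(k=0,1,2,\dots).
\end{equation}
So $L_\Phi(0,\infty)$ contains the linearly independent functions $h_k(t)=t^{-1}\log^kt$. Put $V_k=\operatorname{span}\{h_0,\dots,h_k\}$ and $V_{-1}=\{0\}$. The next lemma measures the multiples of $h_k$, first modulo terms of lower degree and then by themselves.

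\begin{lemma}\label{lem:dilation}
Fix an integer $k\geq0$.
\begin{itemize}
\item[(a)] There is $\gamma_k>0$ such that, for every scalar $a$,
$$\inf\{\rho(g):g\in ah_k+V_{k-1}\}=\gamma_k|a|.$$
\item[(b)] $\rho(sh_k)\sim f_k(s)$ for $0\leq s\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma_k$ be the infimum for $a=1$. It is positive because $V_{k-1}$ is closed and does not contain $h_k$. The case $a=0$ is trivial. For $a\neq0$ put $Dg(t)=\frac{a}{|a|}\,g(t/|a|)$, so that $\rho(Dg)=|a|\rho(g)$. The coset $h_k+V_{k-1}$ consists of the functions $g(t)=P(\log t)/t$ with $P$ a monic polynomial of degree $k$, and for these
$$
Dg(t)=a\,\frac{P(\log t-\log|a|)}{t}.
$$
A translation of the variable permutes the monic polynomials of degree $k$. Hence $D$ maps $h_k+V_{k-1}$ onto $ah_k+V_{k-1}$, and (a) follows.

(b) For $0<s<1$ put $L=\log(1/s)$ and $r=sL^k$. Replacing $t$ by $rt$ in the integral gives
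$$
\frac{\rho(sh_k)}{r}=\int_0^\infty\Phi\bigg(\frac1t\,\Big|\frac{\log r}{L}+\frac{\log t}{L}\Big|^k\bigg)\,dt.
$$
As $s\to0$, the quotient $(\log r)/L=-1+k(\log L)/L$ tends to $-1$; eventually it lies in $[-1,0]$ and $L\geq1$. By \eqref{eq:majorant} and dominated convergence, the integral tends to $\int_0^\infty\Phi(1/t)\,dt=3$. Since $r/f_k(s)\to1$, this proves (b) on some interval $[0,\delta]$. On $[\delta,1]$ both sides are positive and increasing, hence comparable.
\end{proof}

Now fix a set $I$, and let $W$ be the Orlicz space of $\Phi$ over the disjoint union of $I$ copies of $(0,\infty)$. Its elements are the families $g=(g_i)_{i\in I}$ in $L_\Phi(0,\infty)$ whose modular $\sum_i\rho(g_i)$ is finite. For $k\geq-1$ define
$$
E_k=\{g\in W: g_i\in V_k\text{ for all }i\in I\}.
$$
The maps $g\mapsto g_i$ are continuous and $V_k$ is closed, so $E_k$ is a closed subspace of $W$.

\begin{proposition}\label{prop:31}
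For every integer $k\geq0$:
\begin{itemize}
\item[(a)] $E_k/E_{k-1}$ is isomorphic to $\ell_1(I)$.
\item[(b)] $\ell(I,f_k)$ is isomorphic to a closed subspace of $E_k$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For $g\in E_k$ let $a_i$ be the coefficient of $h_k$ in $g_i$, and put $\pi g=(a_i)_{i\in I}$. Lemma~\ref{lem:dilation}(a) gives $\gamma_k\sum_i|a_i|\leq\sum_i\rho(g_i)$, so $\pi:E_k\to\ell_1(I)$ is a bounded operator. Its kernel is $E_{k-1}$. It is onto because, given $a\in\ell_1(I)$, the same lemma provides $g_i\in a_ih_k+V_{k-1}$ with $\rho(g_i)\leq2\gamma_k|a_i|$.

(b) Put $Ja=(a_ih_k)_{i\in I}$. If either $\sum_if_k(|a_i|)\leq f_k(1)$ or $\sum_i\rho(a_ih_k)\leq\rho(h_k)$, then $|a_i|\leq1$ for all $i$, and Lemma~\ref{lem:dilation}(b) yields
$$
\sum_i\rho(a_ih_k)\sim\sum_if_k(|a_i|).
$$
The first case shows that $J$ maps a neighbourhood of zero in $\ell(I,f_k)$ into a bounded subset of $E_k$. The second shows that the preimage of a neighbourhood of zero in $E_k$ is bounded. So $J$ is an isomorphism onto its range, which is complete and hence closed.
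\end{proof}

Since $E_{-1}=\{0\}$ and $\ell_1(I)$ is a Banach space, part (a) puts $E_0,E_1,E_2,\dots$ successively in $\langle\mathbf B\rangle$. By part (b), every $\ell(I,f_l)$ belongs to $\langle\mathbf B\rangle$, and so do its quotients. This completes the proof of the Theorem.

\section{Further observations}

Nothing in this section is needed for the Theorem.

\subsection{The exponents}
Start from $\mathbf B$ and perform $m$ rounds, each consisting of an extension followed by a quotient and a subspace. By Proposition~\ref{prop:12}, any resulting space $Z$ has $c(n;Z)\lesssim\log^{2^m-1}n$. This removes the $\varepsilon$ from the exponent in \cite[Proposition~3.4(b)]{ccmn}.

The exponent $a+b+1$ in Proposition~\ref{prop:12} is optimal for all integers $a,b\geq0$. Indeed, take $I=\mathbb N$. The quasinorm $\lambda$ of the sum of the first $n$ unit vectors of $\ell(\mathbb N,f_k)$ satisfies $\lambda=n\log^k(e^k+\lambda)$. Thus $\lambda\geq n$, and then $\lambda\geq n\log^kn$. Together with Propositions~\ref{prop:12} and~\ref{prop:31}, this gives
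$$
c(n;\ell(\mathbb N,f_k))\sim c(n;E_k)\sim\log^kn.
$$
Now let $Z=E_{a+b+1}$ and $Y=E_a$. The quotient $Z/Y$ is an iterated extension of $b+1$ copies of $\ell_1$, so $c(n;Z/Y)\lesssim\log^bn$, while $c(n;Y)\sim\log^an$ and $c(n;Z)\sim\log^{a+b+1}n$.

\subsection{A step in the original proof}
The counterpart of Proposition~\ref{prop:31}(b) is \cite[Proposition~5.4]{ccmn}. Its proof, in the version cited, discards certain terms on the grounds that $\varphi_j(\varphi_i(t))/\varphi_{i+j}(t)\to0$ as $t\to0$, where $\varphi_i(t)=t\log^i(1/t)$. However, with $L=\log(1/t)$,
$$
\frac{\varphi_j(\varphi_i(t))}{\varphi_{i+j}(t)}=\Big(1-\frac{i\log L}{L}\Big)^j\To1.
$$
Those terms are therefore of the main order, and that argument would have to keep track of their coefficients to exclude cancellation. The question does not arise in Lemma~\ref{lem:dilation}(b), where a single monomial is integrated.

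\end{document}
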